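\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,url}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\df}[1]{{\bf #1}}
\renewcommand{\subset}{\subseteq}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\mS{\mathbb S}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cS{\mathcal S}\def\cT{\mathcal T}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\fa{\mathfrak a}
\def\la{\lambda}\def\La{\Lambda}\def\ga{\gamma}\def\Ga{\Gamma}
\def\si{\sigma}\def\eps{\varepsilon}
\def\mco{\operatorname{co}^{\rm mat}}
\DeclareMathOperator{\spn}{span}
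\DeclareMathOperator{\tr}{tr}

\title[Absolute extreme points and polar duals]{Free spectrahedra spanned by
finitely many absolute extreme points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evert, Helton, Klep and McCullough proved that a free spectrahedron is spanned
by finitely many absolute extreme points exactly when its polar dual is a free
spectrahedron. Assuming invariance under complex conjugation, they deduced that
its first level is then a polytope. This article treats arbitrary complex free
spectrahedra. If a free spectrahedron in $g$ variables, defined by a $d\times d$
pencil, is spanned by finitely many absolute extreme points, then either it is a
free simplex or it has fewer than $\min\{g,d\}$ of them. Both bounds are sharp.

In particular, the first level is a polytope only for a free simplex. It can be
the Euclidean ball of $\R^g$ if and only if $g$ is odd. The examples over odd
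dimensional balls are self-dual and answer a question of Evert and Passer.
\end{abstract}

\maketitle

\section{Introduction}

A polytope has two finite descriptions, one by inequalities and one by vertices.
For matrix convex sets these lead to different classes. The first gives the free
spectrahedra. The second, by a theorem of Evert, Helton, Klep and McCullough
\cite{EHKM}, gives their polar duals. The sets having both descriptions
correspond to the operator systems which embed, together with their duals, in
matrix algebras.

Most of what is known about these sets assumes invariance under complex
conjugation. The first level is then a polytope \cite[Corollary 1.3]{EHKM}.
Fritz, Netzer and Thom \cite{FNT} showed that the minimal matrix convex set over
a polytope is a free spectrahedron only for a simplex. Netzer \cite{Net} and
Evert and Graham \cite{EG} found infinitely many absolute extreme points in the
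maximal sets over polygons with at least five, respectively four, sides, and in
related sets. The latter authors record the question of whether free simplices
are the only real examples.

Without conjugation invariance a scalar extreme point need not be an absolute
extreme point \cite{Kri}, and there are many more examples. Among them are the
matrix state spaces of matrix algebras \cite{BN,EP}, and the sets attached to
chordal graphs together with their duals \cite{AHMR,PPS,GvS}. In this article we
show that the number of absolute extreme points is nevertheless always at most
$g+1$, where $g$ is the number of variables. We know of no earlier bound on this
number.

\subsection{Notation}
Let $\mS_n^g$ be the set of $g$-tuples of complex self-adjoint $n\times n$
matrices. A tuple $A\in\mS_d^g$ determines the pencil and the \df{free
spectrahedron}
\[
 L_A(X)=I-\sum_i A_i\otimes X_i,\qquad
 \cD_A(n)=\{X\in\mS_n^g: L_A(X)\succeq0\}.
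\]
A \df{free simplex} is a bounded $\cD_A$ with $A$ diagonal of size $g+1$. The
\df{matrix convex hull} $\mco$ of a set of tuples consists of the sums
$\sum C_a^*Y^aC_a$ with the $Y^a$ in the set and $\sum C_a^*C_a=I$. The \df{polar
dual} $K^\circ$ of a matrix convex set $K$ consists of the tuples $B$ with
$K\subset\cD_B$.

A point $X\in K$ is an \df{absolute extreme point} if, in every expression of $X$
as such a sum with $Y^a\in K$ and $C_a\ne0$, each $Y^a$ has a direct summand
unitarily equivalent to $X$. These points are always counted up to unitary
equivalence. The point $X$ is in the \df{Arveson boundary} if $X=V^*YV$, with
$Y\in K$ and $V$ an isometry, implies $VX=YV$.

\subsection{Absolute extreme points and polar duals}
Our starting point is the following result.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{EHKM}}]\label{thm:EHKM}
Let $K$ be a closed matrix convex set containing $0$.
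\begin{enumerate}[\rm(1)]
\item The absolute extreme points of $K$ are the irreducible points of its
Arveson boundary.
\item If $K=\mco\{\Omega\}$, then $K^\circ=\cD_\Omega$. If $K^\circ$ is a free
spectrahedron, then $K$ is the matrix convex hull of finitely many absolute
extreme points.
\end{enumerate}
\end{theorem}

If $K$ is the matrix convex hull of some irreducible tuples, then by definition
every absolute extreme point is equivalent to one of them. So the finite list in
item (2) is complete. The main theorem of this article bounds its length.

\begin{theorem}\label{thm:main}
Let $A\in\mS_d^g$, suppose $\cD_A^\circ$ is a free spectrahedron, and let $N$ be
the number of absolute extreme points of $\cD_A$. Then either $\cD_A$ is a free
simplex and $N=g+1$, or
\[
 N\le\min\{g,d\}-1.
\]
\end{theorem}

The value $g-1$ is attained for every $g\ge4$, and $d-1$ for every $d\ge2$. For a
chordal graph on $d$ vertices, $N$ is the number of maximal cliques. Thus the
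theorem extends the bound $N\le d$ of Fulkerson and Gross \cite{FG}.

\subsection{Polytopes and balls}
The next two results sharpen the two assertions of \cite[Corollary 1.3]{EHKM} and
show what becomes of them without conjugation invariance.

\begin{cor}\label{cor:polytope}
Suppose $\cD_A^\circ$ is a free spectrahedron. If $\cD_A(1)$ is a polytope, then
$\cD_A$ is a free simplex. This is so whenever $g\le2$ or
$\cD_A(2)=\overline{\cD_A(2)}$.
\end{cor}

\begin{theorem}\label{thm:ball}
The Euclidean ball of $\R^g$ is the first level of a free spectrahedron whose
polar dual is a free spectrahedron if and only if $g$ is odd. For each $d\ge2$
there is an irreducible $A\in\mS_d^{2d-1}$ such that $\cD_A(1)$ is the ball and
$\cD_A^\circ=\cD_A$.
\end{theorem}

The case $d=2$ is due to Evert and Passer \cite{EP}. They asked whether a
self-dual $\cD_A$ exists with $d\ge3$ and $g<d^2-d+2$. Theorem \ref{thm:ball}
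supplies one for every $d\ge3$. We do not obtain a list of all free spectrahedra
whose polar duals are free spectrahedra.

\subsection{Reader's Guide}
Section \ref{sec:squares} rewrites matrix convex combinations as sums of squares.
In Section \ref{sec:frames} we place as many independent squares as possible in
one face at a high matrix level. When no more fit, a $C^*$-algebra of symmetries
appears, and it replaces the given generators by simpler ones. Section
\ref{sec:algebra} shows that this replacement preserves the fractional parts of
the densities with which the generators occur. Theorem \ref{thm:main} follows by
induction in Section \ref{sec:proof}. Section \ref{sec:appl} contains the
examples and the proofs of Corollary \ref{cor:polytope} and Theorem
\ref{thm:ball}.

\section{Sums of Squares and Faces}\label{sec:squares}

In this section we set up the language of squares and prove two facts about
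faces. All spaces are finite dimensional, and a product of subspaces means the
span of the products. For a self-adjoint tuple $B$ on a Hilbert space $P$, put
$\cV_B=\spn\{I,B_1,B_2,\dots\}$. We regard $M_k(\cV_B)=\cV_B\otimes M_k$ as acting
on $P^k$.

\subsection{Factor systems}
A \df{factor system} on $P$ consists of nonzero Hilbert spaces $R_1,\dots,R_N$
and subspaces $U_j\subset B(P,R_j)$. We write $R=\bigoplus R_j$, let $e_j$ be the
projection onto $R_j$, and put
\[
 U=\bigoplus U_j\subset B(P,R),\quad m_j=\dim U_j,\quad
 \cC=\spn\{e_j\},\quad \cV(U)=U^*U.
\]
An element $u\in U^k$ is viewed as a row, that is, a map $P^k\to R$. Its
\df{square} is $u^*u\in M_k(\cV(U))$. We say $U$ \df{generates} $\cV_B$ if, for all
$k$, every positive semidefinite element of $M_k(\cV_B)$ is a sum of such squares.
In that case $\cV_B\subset\cV(U)$, and the inclusion may be strict.

\begin{lemma}\label{lem:dict}
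Suppose $\cD_B$ is bounded and $Y^1,\dots,Y^N\in\cD_B$. Factor
$L_B(Y^j)=t_j^*t_j$, where $t_j$ is a row of maps $P\to R_j$, and let $U_j$ be the
span of the entries of $t_j$.
\begin{enumerate}[\rm(1)]
\item The entries of $t_j$ are linearly independent. The system $U$ generates
$\cV_B$ if and only if $\cD_B=\mco\{Y^1,\dots,Y^N\}$.
\item Suppose $U$ generates $\cV_B$, the $Y^i$ are irreducible and pairwise
inequivalent, and $Y^j$ is an absolute extreme point. Then every $u\in U^{m_j}$
vanishing on $\ker t_j$ is a scalar multiple of $t_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By boundedness, the points $(\varphi(B_i))_i$, with $\varphi$ a state, fill a
neighborhood of $0$. In particular $I$ and the $B_i$ are linearly independent. A
state vanishing on all the $B_i$, applied entrywise, sends $t_j^*t_j$ to the
identity. So the entries of $t_j$ are independent.

If $I\otimes X_0-\sum B_i\otimes X_i\succeq0$, then applying states gives
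$\pm\eps X_i\preceq X_0$ for some $\eps>0$. Hence $X_i=X_0^{1/2}Y_iX_0^{1/2}$ with
$Y\in\cD_B$. The elements of $U_j^k$ are the maps $t_j(I\otimes C)$, and their
squares are $I\otimes C^*C-\sum B_i\otimes C^*Y_i^jC$. This proves (1).

For (2) we may assume $u=t_i(I\otimes C)$. For small $\eps>0$ the matrix
$t_j^*t_j-\eps^2u^*u$ is positive semidefinite, and so is a sum of squares. Thus
$Y^j$ is the compression of a direct sum of the given tuples by an isometry having
$\eps C$ as a block. Since $Y^j$ is in the Arveson boundary, $CY^j=Y^iC$. Now apply
Schur's lemma.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $Z\ne0$ be a factor system such that $I\in\cV(Z)$ and $Z$ generates $\cV(Z)$.
Suppose every $\la\in B(R)$ with $\la Z\subset Z$ and $\la^*Z\subset Z$ lies in
$\cC$. Then for some $j$ and $n$ there is $z\in Z_j^n$ with range $R_j$ such that
each element of $Z^n$ vanishing on $\ker z$ is a multiple of $z$.
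\end{lemma}

\begin{proof}
Write $\cV(Z)=\cV_B$ with the $B_i$ traceless and independent, so that $\cD_B$ is
bounded. For $Z_j\ne0$, let the row $t_j$ list a basis of $Z_j$ that is
orthonormal for the normalized trace. Then $t_j^*t_j=L_B(Y^j)$ for some $Y^j$. The
projection onto the range of $t_j$ leaves $Z$ invariant, so it equals $e_j$.

Suppose $Y^iC=CY^j$ with $C\neq0$. Then $t_i^*t_i(I\otimes C)=(I\otimes C)t_j^*t_j$.
So there is $\la:R_j\to R_i$ with $\la t_j=t_i(I\otimes C)$ and
$\la^*t_i=t_j(I\otimes C^*)$. By hypothesis $\la\in\cC$, whence $i=j$ and $C$ is
scalar. Thus the $Y^j$ are irreducible and inequivalent. If $B$ is the empty tuple,
this says $\dim Z=1$ and we are done. Otherwise $\cD_B$ is the matrix convex hull of
the $Y^j$, so by Theorem \ref{thm:EHKM} some $Y^j$ is an absolute extreme point.
Take $z=t_j$ and use Lemma \ref{lem:dict}(2).
\end{proof}

\subsection{Faces}
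The compression of an operator $v$ to a subspace $Q$ is denoted $v_Q$.

\begin{lemma}\label{lem:face}
Suppose $U$ generates $\cV_A$. Let $b\in M_k(\cV_A)$ be positive semidefinite,
$Q=\ker b$ and $W=\{w\in U^k:w|_Q=0\}$.
\begin{enumerate}[\rm(1)]
\item If $v\in M_k(\cV_A)$ and $v_Q=0$, then $v\in W^*U^k+(U^k)^*W$.
\item The factor system $U^k|_Q$ on $Q$ generates $\{v_Q:v\in M_k(\cV_A)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v=v^*$ and $v_Q\succ0$, then $v+tb\succeq0$ for large $t$. The same holds at all
matrix levels. This gives (2) for positive definite elements. The general case
follows because the sums of squares form a closed cone, generated by the compact
set of squares of trace one.

For (1), assume $v=v^*$ and let $f$ be a hermitian functional vanishing on
$W^*U^k$. The number $f(u^*u)$ depends only on $u|_Q$. Hence, for large $C$, the
functionals $f_\pm(y)=C\tr y_Q\pm f(y)$ are nonnegative on squares. They vanish at
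$b$, which is a sum of squares from $W$. Evaluating at $v+\eps I+tb$ and letting
$\eps\to0$ gives $\pm f(v)\ge0$. Thus $f(v)=0$ for every such $f$.
\end{proof}

\section{Frames}\label{sec:frames}

Throughout this section $U$ is a factor system on $P=\C^d$ that generates $\cV_A$,
and $\cV=\cV(U)$. The aim is Proposition \ref{prop:step}, which replaces $U$ by a
simpler system.

\subsection{Anchored frames}
A \df{frame} at level $k$ is a finite family $x=(x_i)$, with $x_i\in U_{j(i)}^k$,
such that
\begin{enumerate}[\rm(i)]
\item the column $x:P^k\to\bigoplus_iR_{j(i)}$ is onto;
\item every $u\in U^k$ vanishing on $Q=\ker x$ is a linear combination of the $x_i$.
\end{enumerate}
Equivalently, the $x_i$ are linearly independent and the map
\begin{equation}\label{eq:Phi}
 \Phi_x:\bigoplus_i B(R)e_{j(i)}/\C e_{j(i)}\to\big(B(P,R)/U\big)^k,\qquad
 (\xi_i)\mapsto\sum\xi_ix_i,
\end{equation}
is injective. So being a frame is a Zariski open condition. Placing two frames in
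disjoint sets of coordinates gives a frame, their direct sum.

Let $s_j$ be the number of $i$ with $j(i)=j$. The \df{slope} of $x$ is the vector
$\si=(s_j/k)_j$. Its \df{quotient} is the factor system $Z=U^k|_Q$, and
\begin{equation}\label{eq:dimZ}
 \dim Z_j=k(m_j-\si_j).
\end{equation}
For $c\in\bigoplus_jM_{s_j}$ write $x^*cx=\sum c_{ii'}x_i^*x_{i'}$. The frame is
\df{anchored} if all $s_j>0$ and the map
\[
 \bigoplus_jM_{s_j}\to M_k(\cV)/M_k(\cV_A),\qquad c\mapsto x^*cx,
\]
is onto and has a positive definite matrix in its kernel.

The kernel of a surjection varies continuously, so small perturbations of an
anchored frame $x$ are anchored frames. So is $x\oplus\dots\oplus x$. Any frame
$(x,x')$ containing $x$ is anchored as well. Indeed, choose $c\succ0$ in the kernel
and a self-adjoint $c'$ with $x^*c'x+x'^*x'\in M_k(\cV_A)$, and use
$(c'+tc)\oplus I$ for large $t$.

\begin{lemma}\label{lem:anchored}
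Let $x$ be an anchored frame.
\begin{enumerate}[\rm(1)]
\item If $v\in M_k(\cV)$ and $v_Q=0$, then $v=\sum x_i^*a_i-\sum b_i^*x_i$ with
$a_i,b_i\in U_{j(i)}^k$.
\item $I\in\cV(Z)$, and $Z$ generates $\cV(Z)$.
\item $\dim\cV-\|\si\|^2=k^{-2}\dim\cV(Z)+2\si\cdot(m-\si)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a positive semidefinite $x^*cx\in M_k(\cV_A)$ with kernel $Q$. Moreover,
every element of $M_k(\cV)$ differs from one of $M_k(\cV_A)$ by some $x^*c'x$. So
(1) and (2) follow from Lemma \ref{lem:face}. As $x^*$ is injective, the sums
$\sum x_i^*a_i$ form a space of dimension $k\sum s_jm_j$. By (ii) this space meets
its adjoint in the space of all $x^*cx$, of dimension $\sum s_j^2$. Therefore
$k^2\dim\cV=\dim\cV(Z)+2k\sum s_jm_j-\sum s_j^2$, which is (3).
\end{proof}

\subsection{Maximal slopes}
Call a slope $\si$ \df{maximal} if no frame, at any level, has a slope $\si'\neq\si$
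with $\si'\ge\si$ coordinatewise. We use the noncommutative Hall theorem, which goes
back to Cohn; see \cite{FR} and \cite[Theorem 1.4]{GGOW}. It says that if $\cB$ is a
space of linear maps $E\to F$ and $\dim\cB E_0\ge\dim E_0$ for all subspaces
$E_0\subset E$, then $\cB\otimes M_n$ contains an injective map for some $n$. (To
reduce to the case $\dim E=\dim F$, add to $E$ a summand on which all maps into $F$
are allowed.)

\begin{lemma}\label{lem:maximal}
If there is an anchored frame of slope $\si$, then there is an anchored frame whose
slope $\si'\ge\si$ is maximal.
\end{lemma}

\begin{proof}
We claim a positive rational vector $\tau$ is the slope of a frame if and only if
$\tau\le m$ and
\begin{equation}\label{eq:hall}
 \sum_j\tau_j\dim E_j\le\dim\sum_jE_jU_j
 \qquad\text{for all subspaces }E_j\subset B(R)e_j/\C e_j,
\end{equation}
the right side being computed in $B(P,R)/U$. Necessity follows from the injectivity
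of \eqref{eq:Phi}. Conversely, write $\tau=s/k$ and let $\cB$ be the space of all maps
$\Phi_x$ of this size. Given a subspace $E_0$ of their domain, let $E_j$ be spanned by
the coordinates of type $j$ of its elements. Then $\dim E_0\le\sum s_j\dim E_j$ and
$\cB E_0=(\sum E_jU_j)^k$. So $\Phi_x$ is injective for generic $x$ of some size
$(ns,nk)$. Since $\tau\le m$, a generic $x$ is also linearly independent.

Only finitely many different inequalities occur in \eqref{eq:hall}, and their
coefficients are integers. Hence $\sum\tau_j$ attains its maximum over the slopes
$\tau\ge\si$, say at $\si'$. At a sufficiently divisible level the frames of slope
$\si'$ are dense. One of them contains a small perturbation of a direct sum of copies
of the given frame, and it is therefore anchored.
\end{proof}

\subsection{The algebra of a maximal frame}
Let $\cM\supsetneq\cC$ be a finite dimensional $C^*$-algebra with the same unit. Put
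$\cN=\cM/\cC$ and write $[\la]$ for the class of $\la$. For a linear map $\ga$ on $\cN$,
set $\bar\ga(n)=\ga(n^*)^*$. An algebra $\Ga$ of linear maps on $\cN$ is \df{compatible}
if
\begin{enumerate}
\item[(G1)] $\Ga$ contains right multiplication by each $e_j$;
\item[(G2)] $\Ga$ commutes with $\bar\Ga=\{\bar\ga:\ga\in\Ga\}$;
\item[(G3)] whenever $\ga\in\Ga$ and $\ga[\mu]=[\mu']$, there is $\ga'\in\Ga$ such that
\[
 \ga[\la\mu]=[\la\mu']+\ga'[\la]\qquad\text{for all }\la\in\cM.
\]
\end{enumerate}
We call $(\cM,\Ga)$ \df{minimal} if $\cM_1/\cC$ is not $\Ga$-invariant for any
$C^*$-algebra $\cC\subsetneq\cM_1\subsetneq\cM$. A vector $\si$ is \df{integral for}
$\Ga$ if $\sum_j\si_j\dim\cS e_j\in\Z$ for each $\Ga$-submodule $\cS$ of $\cN$. Finally,
if $H_l$ are the irreducible representations of $\cM$, the \df{inclusion matrix} $r$ has
entries $r_{lj}=\dim e_jH_l$.

\begin{prop}\label{prop:step}
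Suppose $U$ has an anchored frame of maximal slope $\si\ne m$. Then there are a
$C^*$-algebra $\cC\subsetneq\cM\subset B(R)$ and a compatible $\Ga$ such that
$(\cM,\Ga)$ is minimal and $\si$ is integral for $\Ga$. Moreover, there is a factor
system $U^+$ generating $\cV_A$, with an anchored frame of slope $\si^+=r\si$, such that
$\sum(\dim R_l^+)^2<\sum(\dim R_j)^2$ and
\begin{equation}\label{eq:invariants}
 m-\si=r^T(m^+-\si^+),\qquad \dim\cV(U)-\|\si\|^2=\dim\cV(U^+)-\|\si^+\|^2.
\end{equation}
\end{prop}

\begin{proof}
Among the anchored frames of slope $\si$, at all levels, choose $x$ for which the
algebra $\cA=\{\la\in B(R):\la Z\subset Z\}$ has least dimension. Thus $\la\in\cA$ if and
only if for each $u\in U^k$ one can write
\begin{equation}\label{eq:xi}
 \la u=u'+\sum_i\xi_ix_i,\qquad u'\in U^k,\quad \xi_i\in B(R)e_{j(i)}.
\end{equation}
Here $\xi_i$ is unique modulo $\C e_{j(i)}$. Put $\cM_0=\cA\cap\cA^*$. Note that $Z\ne0$
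by \eqref{eq:dimZ}. If $\cM_0=\cC$, then Lemma \ref{lem:extend} gives some $z\in Z_j^n$.
Adjoining a lift of $z$ to the sum of $n$ copies of $x$ produces a frame of larger slope.
Hence $\cM_0\ne\cC$.

\smallskip\noindent{\it Step 1: the $\xi_i$ lie in $\cA$.}
We use a triangular perturbation, as is customary in free function theory \cite{KVV}. For
small $y_i\in U_{j(i)}^k$, the rows $(x_i,0)$ and $(y_i,x_i)$ form an anchored frame of
slope $\si$. For $\la$ in its algebra we have
\[
 \la(0,u)=(u'',u')+\sum\xi_i(y_i,x_i)+\sum\zeta_i(x_i,0).
\]
The second component shows that this algebra lies in $\cA$, and so equals $\cA$. The first
component shows $\sum\xi_iy_i|_Q\in Z$. Since the $y_i$ are arbitrary small elements,
$\xi_i\in\cA$.

\smallskip\noindent{\it Step 2: the algebra $\Ga$.}
Let $\la\in\cM_0$ and $u,w\in U^k$. Along with \eqref{eq:xi} write
$\la^*w=w'+\sum\eta_ix_i$. Computing $w^*\la u$ in two ways gives
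\[
 w^*u'-w'^*u=\sum x_i^*\eta_i^*u-\sum(\xi_i^*w)^*x_i .
\]
This is an element of $M_k(\cV)$ with zero compression to $Q$. By Lemma
\ref{lem:anchored}(1),
\[
 \sum x_i^*(\eta_i^*u-a_i)=\sum(\xi_i^*w-b_i)^*x_i
\]
for some $a_i,b_i\in U_{j(i)}^k$. This operator and its adjoint vanish on $Q$, so it is
$\sum x_i^*\alpha_{ii'}x_{i'}$ for certain $\alpha_{ii'}:R_{j(i')}\to R_{j(i)}$. As $x$ is
onto,
\begin{equation}\label{eq:alpha}
 \eta_i^*u=a_i+\sum_{i'}\alpha_{ii'}x_{i'},\qquad
 \xi_{i'}^*w=b_{i'}+\sum_i\alpha_{ii'}^*x_i.
\end{equation}
Since $w$ is arbitrary, $\xi_i^*\in\cA$. With Step 1 this gives $\xi_i\in\cM_0$. So
\eqref{eq:xi} defines linear maps $\ga_{u,i}:[\la]\mapsto[\xi_i]$ on $\cM_0/\cC$. Let
$\Ga_0$ be the algebra they generate.

The map $\ga_{x_i,i}$ is right multiplication by $e_{j(i)}$, so (G1) holds. By
\eqref{eq:alpha},
\[
 \ga_{u,i'}\bar\ga_{w,i}[\la]=[\alpha_{ii'}]=\bar\ga_{w,i}\ga_{u,i'}[\la],
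\]
so (G2) holds. If $\mu u=u'+\sum\xi_ix_i$, then
$\ga_{u,i}[\la\mu]=[\la\xi_i]+\ga_{u',i}[\la]$. Identities of this form pass to sums and
products of maps, and by (G1) the choice of the representative $\mu'$ is immaterial. This
proves (G3).

Let $\cM\ne\cC$ be minimal among the $C^*$-algebras between $\cC$ and $\cM_0$ with
$\cM/\cC$ invariant, and let $\Ga$ be the restriction of $\Ga_0$. If $\cS=\cL/\cC$ is a
submodule, then $(\cL U)^k=U^k+\sum\cL x_i$. By injectivity of $\Phi_x$,
\[
 \sum_j\si_j\dim\cS e_j=\dim(\cL U/U)\in\Z .
\]

\smallskip\noindent{\it Step 3: the system $U^+$.}
Choose a minimal projection $f_l$ in each simple summand of $\cM$. Put $R_l^+=f_lR$ and
$U_l^+=f_l\cM U$. Then $\sum(\dim R_l^+)^2$ is the dimension of the commutant of $\cM$,
which is less than that of the commutant of $\cC$.

Each $f_l\cM e_j$ has a basis of $r_{lj}$ partial isometries $\la_a$, and these can be
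chosen so that $\sum\la_a^*\la_a=I$, the sum being over all $l$ and $j$. Hence squares from
$U$ are sums of squares from $U^+$, and $\cV(U^+)=U^*\cM U$. Let $x^+$ be the family of all
$\la_ax_i$ with $\la_a\in\cM e_{j(i)}$. As a column it is $x$ followed by a unitary, so it
is onto with kernel $Q$. Condition (ii) for $x^+$ follows from
$(\cM U)^k=U^k+\sum\cM x_i$. Thus $x^+$ is a frame of slope $r\si$.

For $\la\in\cM$, the operators $\xi_i$ and $\alpha_{ii'}$ of Step 2 lie in $\cM$. So
\eqref{eq:xi} and \eqref{eq:alpha} give
\[
 w^*\la u\in M_k(\cV)+\sum x_i^*\cM x_{i'}=M_k(\cV_A)+\sum x_i^*\cM x_{i'} .
\]
The last sum is the space of all $(x^+)^*c^+x^+$. Also $x^*cx$ with $c\succ0$ has this form
with $c^+\succ0$. Hence $x^+$ is anchored.

Its quotient has $Z_l^+=f_lZ$. As $Z$ is an $\cM$-module, $\cV(Z^+)=\cV(Z)$ and
$\dim Z_j=\sum_lr_{lj}\dim Z_l^+$. Now \eqref{eq:dimZ} gives the first identity in
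\eqref{eq:invariants}, and Lemma \ref{lem:anchored}(3) gives the second.
\end{proof}

\section{Compatible Algebras}\label{sec:algebra}

In this section we show that the passage from $\si$ to $\si^+$ preserves fractional parts.

\begin{prop}\label{prop:frac}
Suppose $\Ga$ is compatible, $(\cM,\Ga)$ is minimal, and $\si$ is a positive vector that is
integral for $\Ga$. Put $\si^+=r\si$ and $J=\{j:\si_j\notin\Z\}$. Then there is a bijection
$j\mapsto l_j$ of $J$ onto $\{l:\si_l^+\notin\Z\}$ such that the numbers
$n_j=\si^+_{l_j}-\si_j$ are nonnegative integers and $\sum_{j\in J}n_j\si_j\in\Z$.
\end{prop}

We treat separately the cases where $\Ga$ is not simple and where it is.

\subsection{The non-simple case}
Choose a nonzero ideal $\fa$ of $\Ga$ with $\fa\cN\ne\cN$. The radical will do if it is
nonzero, and a simple summand otherwise. Let $\cE\subset\cM$ be the preimage of $\fa\cN$.
The spaces $\fa\cN$ and $(\fa\cN)^*$ are invariant under both $\Ga$ and $\bar\Ga$. By (G3),
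$[\la\mu']\in\fa\cN+\Ga[\la]$ for $\mu'\in\cE$ and $\la\in\cM$. Hence $\cE$ is an algebra and
\[
 \cE^*\cE\subset\cT:=\cE+\cE^* .
\]
This is the semi-Dirichlet condition of Davidson and Katsoulis \cite{DK}. It follows that
$\cE\cap\cE^*$ and $\cE\cE^*$ are $C^*$-algebras. Both are $\Ga$-invariant modulo $\cC$, the
second by (G3). By minimality,
\[
 \cE\cap\cE^*=\cC,\qquad \cE\cE^*=\cM .
\]
The next two steps show that $\cE$ acts like the tensor algebra of an acyclic graph on its
Fock space.

Let $\cL$ be the radical of $\cE$. We first show $\cE=\cC\oplus\cL$. For a unit $t$ of $\cE$,
the map $y\mapsto t^*yt$ is a bijection of $\cT$. Therefore $t\mapsto t^*t$ is a submersion
from the units of $\cE$ to the positive definite elements of $\cT$. Its image is relatively
closed by compactness, so it is onto. A Wedderburn complement of $\cL$ is spanned by a finite
group of units $y$. Write $\sum y^*y=t^*t$. Each $tyt^{-1}$ is then a unitary in $\cE$, and so
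lies in $\cC$. This proves the assertion.

Next, $e_j\cL e_j=0$. Indeed, if $\la\in e_j\cL e_j$, then $\la^*\la=ce_j+\mu+\nu^*$ with
$c\in\C$ and $\mu,\nu\in e_j\cL e_j$. Evaluating at a unit vector of the range of $e_j$ that
is annihilated by $e_j\cL e_j$ gives $c=0$. Taking traces then gives $\la=0$. Consequently
\begin{equation}\label{eq:isom}
 \la^*\la\in\C e_j\qquad\text{for all }\la\in\cE e_j.
\end{equation}
Put $G_{ij}=\dim e_i\cL e_j$. By \eqref{eq:isom}, a product of nonzero elements of
$e_i\cL e_j$ and $e_j\cL e_{j'}$ is nonzero. So the matrix $G$ is nilpotent.

A composition factor of $\cN$ as a $\bar\Ga\otimes\Ga$-module is a tensor product of a simple
$\bar\Ga$-subquotient and a simple $\Ga$-subquotient. Hence both $G$ and
$r^Tr-I=(\dim e_i\cN e_j)$ are sums of matrices $ab^T$, where $a,b\in\Z^N$ and
$a\cdot\si,\ b\cdot\si\in\Z$. Therefore
\begin{equation}\label{eq:integers}
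 G\si,\quad G^T\si,\quad r^T\si^+-\si\ \in\ \Z^N,\qquad\text{and}\qquad \si^TG\si\in\Z .
\end{equation}

For each $l$ there are an index $j$ and a unit vector $\omega\in e_jH_l$ annihilated by
$\cL^*$. The vector state of $\omega$ on $\cM=\cE\cE^*$ depends only on $j$, so $l\mapsto j$
is injective. Also $H_l=\cE\omega$, which is isomorphic to $\cE e_j$ by \eqref{eq:isom}. Thus
row $l$ of $r$ is column $j$ of $I+G$, and $\si_l^+=\si_j+(G^T\si)_j$.

Let $\si'$ agree with $\si$ at the indices $j$ that arise in this way, and vanish elsewhere.
Modulo $\Z^N$, \eqref{eq:integers} gives
\[
 (I+G)\si'\equiv r^T\si^+\equiv\si\equiv(I+G)\si .
\]
As $I+G$ is invertible over $\Z$, we get $\si\equiv\si'$. So every $j\in J$ arises. By
\eqref{eq:integers}, Proposition \ref{prop:frac} holds with $n_j=(G^T\si)_j$.

\subsection{Exceptional representations}
Consider the quiver with one source $0$ and with $w_l\ge1$ arrows from $0$ to each sink $l$.
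Its Euler form is
\[
 \langle X,Y\rangle=\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}(X,Y)
 =X_0Y_0+\sum X_lY_l-X_0\sum w_lY_l,
\]
where subscripts denote dimensions. A representation is \df{exceptional} if it has only
scalar endomorphisms and no self-extensions. By a theorem of Schofield \cite{Sch,Rin}, a
non-simple exceptional representation $E$ fits into an exact sequence
$0\to Y^b\to E\to X^a\to0$, where $a,b\ge1$, both $X$ and $Y$ are exceptional, and
$\operatorname{Hom}(X,Y)=\operatorname{Hom}(Y,X)=\operatorname{Ext}(Y,X)=0$.

\begin{lemma}\label{lem:quiver}
Let $E$ be exceptional and suppose $h=E_0\ge1$ divides $\sum w_lE_l$. If $h=1$, then
$E_l\in\{0,w_lh\}$ for all $l$. If $h\ge2$, this holds for all but one $l$, and for that one
$w_l=h$ and $E_l\in\{1,h^2-1\}$.
\end{lemma}

\begin{proof}
If $h=1$, then $E_l\le w_l$ by indecomposability, and $\langle E,E\rangle=1$ reads
$\sum E_l(w_l-E_l)=0$.

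Let $h\ge2$, take Schofield's sequence, and put $n=\dim\operatorname{Ext}(X,Y)$. Then
$a^2+b^2-nab=1$. By hypothesis $h$ divides $\langle E,F\rangle-\langle F,E\rangle$ for every
$F$. Taking $F=X,Y$ shows that $h$ divides $bn$ and $an$, and hence $n$. In particular
$n\ge2$. The positive solutions of $a^2+b^2-nab=1$ are the pairs of consecutive terms, in
either order, of the increasing sequence $1,n,n^2-1,\dots$ with recursion
$a_{i+1}=na_i-a_{i-1}$. Since $h=aX_0+bY_0\le n$, one of $X_0,Y_0$ vanishes. The corresponding
representation is the simple projective at a sink $l$, and it must be $Y$ because $n\neq0$.

Thus $X_l=\langle Y,X\rangle=0$, $n=w_lX_0$, $h=aX_0$ and $E_l=b$. If $a=1$, then $E_l=w_lh$
and we apply induction to $X$. Otherwise $a=n=h=w_l$, $X_0=1$ and $b\in\{1,h^2-1\}$, and we
apply the case $h=1$ to $X$.
\end{proof}

\subsection{The simple case}
Now $\Ga=\operatorname{End}(S)$ and $\cN=\C^c\otimes\bar S\otimes S$ with $c\ge1$. Let $h_j$ be
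the rank on $S$ of right multiplication by $e_j$. Then
\begin{equation}\label{eq:gram}
 r^Tr=I+c\,hh^T,\qquad h\cdot\si\in\Z .
\end{equation}
If $h_j=0$, then $\C e_j$ is a direct summand of $\cM$, on which $\si^+$ equals $\si_j$. We
discard such indices. If what remains is $N=h_1=1$, then $\si$ and $\si^+$ have integer
entries. In all other cases we prove the following, which gives Proposition \ref{prop:frac}
with $n_j=0$:
\begin{equation}\label{eq:goal}
 \text{\it each unit vector is a row of $r$, and the remaining $l$ give rows in $\Z h$.}
\end{equation}
Here one row $l_j$ is assigned to each $j$.

\smallskip\noindent{\it Step 1: a module.}
Let $\Theta$ be the space of maps $y:\cM\to\cN$ of the form $y(\la)=\ga[\la]+[\la\mu]$ with
$\ga\in\Ga$, $\mu\in\cM$. By (G3) it carries commuting left actions of $\Ga$, by composition,
and of $\cM$, by $(\nu y)(\la)=y(\la\nu)$. With $\iota(\la)=[\la]$ we have
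$y=\ga\iota+\mu\iota$. Evaluation at $1$ maps $\Theta$ onto $\cN$ with kernel
$\Ga\iota\cong\Ga$. Hence
\[
 \Theta=S\otimes\La^+,\qquad \Ga\iota=S\otimes\La,\qquad
 \La\subset\La^+=\bigoplus_lH_l\otimes\C^{w_l},
\]
where $\La$ is $\cC$-invariant, $\dim e_j\La=h_j$ and $\dim e_j\La^+=(c+1)h_j$. If
$\mu\La\subset\La$, then $\mu\iota\in\Ga\iota$ and so $\mu\in\cC$. Thus the stabilizer of $\La$
in $\cM$ is $\cC$. In particular all $w_l\ge1$.

The inclusion $e_j\La\to\bigoplus e_jH_l\otimes\C^{w_l}$ is a representation of the quiver
above, with dimensions $h_j$ and $r_{lj}$. Its endomorphisms are the elements of $e_j\cM e_j$
stabilizing $\La$, so they are scalar. Its Euler form is $h_j^2+(1+ch_j^2)-(c+1)h_j^2=1$. So it
is exceptional, and Lemma \ref{lem:quiver} applies.

\smallskip\noindent{\it Step 2: comparing the columns of $r$.}
Put $p_{lj}=w_lr_{lj}/h_j$. This is an integer in $[0,w_l^2]$; call it {\it interior} if it is
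neither $0$ nor $w_l^2$. The column $p_j$ has no interior entry if $h_j=1$. If $h_j\ge2$ it has
exactly one, equal to $1$ or $w_l^2-1$, and there $w_l=h_j$. Each column has sum $c+1$. By
\eqref{eq:gram} the columns are distinct, and for $i\ne j$
\[
 \sum_l\frac{(w_l^2-p_{li})\,p_{lj}}{w_l^2}=1 .
\]
A term with $p_{lj}>p_{li}$ is at least $1$, with equality only if $(p_{li},p_{lj})$ is $(0,1)$
or $(w_l^2-1,w_l^2)$. So there is exactly one such term, and all other terms vanish. Hence
$p_j-p_i$ is a difference $\eps_l-\eps_{l'}$ of unit vectors, and entries at which $p_i$ and
$p_j$ agree are not interior.

It follows that there are distinct indices $l_j$, a vector $q$ without interior entries, and a
sign independent of $j$, such that
\begin{equation}\label{eq:sign}
 p_j=q\pm\eps_{l_j}\qquad(1\le j\le N).
\end{equation}
For $N=1$ this is Lemma \ref{lem:quiver}. For $N=2$, the two rows in which the columns differ
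are both of the kind $\{0,1\}$ or both of the kind $\{w_l^2-1,w_l^2\}$, since otherwise one
column has two interior entries. For $N\ge3$, any two of the differences $p_j-p_1$, $j>1$, share
their positive or their negative term. So all of them share the same one, which gives
\eqref{eq:sign}, and each entry of $q$ is common to two columns. In all cases $w_{l_j}=h_j$.

If the sign is $+$, then $q_{l_j}=0$ and row $l_j$ of $r$ is the $j$th unit vector. Any other
row $l$ is nonzero, and so equals $w_lh$. This is \eqref{eq:goal}.

\smallskip\noindent{\it Step 3: the sign $-$.}
Here $q_l=w_l^2$ for all $l$, so $\sum w_l^2=c+2$. For $y=\ga\iota+\mu\iota$ and
$y'=\ga'\iota+\mu'\iota$ define
\[
 (y',y)=\ga[\mu'^*]+\overline{\ga'}[\mu]+[\mu'^*\mu]=y(\mu'^*)+\overline{\ga'}\,y(1)\in\cN .
\]
The first formula gives $(y,y')=(y',y)^*$. The second then shows that the form is well defined
and, by (G2), that it is $\Ga$-linear in $y$. Hence $(\ga y',y)=\bar\ga(y',y)$. The identity
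$(y',\nu y)=(\nu^*y',y)$ is clear for $y'\in\cM\iota$, and therefore holds on
$\Theta=\Ga\cM\iota$. The form vanishes on $\Ga\iota\times\Ga\iota$, and its values span $\cN$.
Removing the factors $S$ and $\bar S$ yields $c$ linearly independent scalar forms on $\La^+$
which satisfy the same identity and vanish on $\La\times\La$.

Give $\La^+$ its natural inner product. The forms are represented by $c$ independent elements of
the commutant $\cB=\bigoplus M_{w_l}$ of $\cM$ whose compressions to $\La$ vanish. As
$\dim\cB=c+2$, the compression of $\cB$ to $\La$ is a unital self-adjoint space of dimension at
most $2$. So it can be diagonalized, together with $\cC$, in an orthonormal basis $(\eta_a)$ of
$\La$. The spaces $\cB\eta_a$ are mutually orthogonal. The projections onto them lie in $\cM$
and stabilize $\La$, so they lie in $\cC$. Thus all $h_j=1$, and we may label the basis so that
$\eta_j$ spans $e_j\La$.

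The vector states of the $\eta_j$ on $\cB$ lie on a line. The $j$th state vanishes on the summand
$l_j$, as $r_{l_jj}=0$. It does not vanish on the summands $l_i$, $i\ne j$, because the
representation in Step 1 is indecomposable. So none of these states lies between two others, and
$N\le2$. The case $N=h_1=1$ was excluded. For $N=2$ we have $w_{l_1}=w_{l_2}=1$, so
\eqref{eq:sign} also holds with the sign $+$, for another $q$ and with $l_1,l_2$ interchanged.
This completes the proof of Proposition \ref{prop:frac}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove a statement about all factor systems that generate $\cV_A$. Ceilings of vectors
are taken coordinatewise.

\begin{prop}\label{prop:count}
Suppose a factor system $U$ on $\C^d$ generates $\cV_A$ and has an anchored frame of slope $\si$.
Put $D=\dim\cV(U)-\sum\lceil\si_j\rceil^2$.
\begin{enumerate}[\rm(1)]
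\item Either $D\ge2$, or $D=0$ and $\lceil\si\rceil=m$.
\item $\sum\lceil\si_j\rceil\le d$, and equality implies $\lceil\si\rceil=m$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\sum(\dim R_j)^2$. Increasing $\si$ either leaves $\lceil\si\rceil$
unchanged, or raises $\sum\lceil\si_j\rceil$ and lowers $D$ by at least $3$. So by Lemma
\ref{lem:maximal} we may assume $\si$ is maximal. If $\si=m$, then $Z=0$ and Lemma
\ref{lem:anchored}(3) gives $D=0$, while $\sum\si_j\le d$ because $x$ is onto.

Otherwise apply Propositions \ref{prop:step} and \ref{prop:frac}. The assertions hold for $U^+$
and $\si^+$. Put $\delta=\lceil\si\rceil-\si$ and $\delta^+=\lceil\si^+\rceil-\si^+$. The nonzero
entries of these vectors are matched by $\delta^+_{l_j}=\delta_j$. By \eqref{eq:invariants},
\[
 D-D^+=2\si^+\cdot\delta^+-2\si\cdot\delta=2\sum_{j\in J}n_j\delta_j .
\]
This is a nonnegative even integer, since $\sum n_j\si_j\in\Z$. Hence $D\ge2$ or $D=0$. If $D=0$,
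then $D^+=0$ and $m^+-\si^+=\delta^+$, so
\[
 \si\cdot(m-\si)=\si^+\cdot\delta^+=\si\cdot\delta .
\]
As $m-\si\ge\delta$ and $\si$ is positive, $m=\lceil\si\rceil$. This proves (1).

No column of $r$ is zero, so $\sum\si_j\le\sum\si_l^+$. Therefore
$\sum\lceil\si_j\rceil\le\sum\lceil\si_l^+\rceil\le d$. If equality holds throughout, then each
column of $r$ is a unit vector and $m^+-\si^+=\delta^+$. By \eqref{eq:invariants}, every
$m_j-\si_j$ is then less than $1$. This proves (2).
\end{proof}

Now let $A$ be as in Theorem \ref{thm:main}, and let $\Omega^1,\dots,\Omega^N$ be the absolute
extreme points of $\cD_A$. By Theorem \ref{thm:EHKM}, $\cD_A$ is their matrix convex hull, and in
particular it is bounded. Factor $L_A(\Omega^j)=t_j^*t_j$ with $t_j$ onto. By Lemma
\ref{lem:dict}, the resulting system $U$ generates $\cV_A=\cV(U)$, the size of $\Omega^j$ is $m_j$,
and each $t_j$ by itself is a frame. The direct sum of these $N$ frames is anchored, since
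$\cV(U)=\cV_A$. Its slope has $\lceil\si_j\rceil=1$ for all $j$. Thus $D=g+1-N$.

If some $m_j>1$, then Proposition \ref{prop:count} gives $N\le g-1$ and $N\le d-1$. If all
$m_j=1$, then $\cD_A(1)$ is the convex hull of $N$ points and has $0$ in its interior, so
$N\ge g+1$. As $D\ge0$, equality holds. So $\cD_A$ is the matrix convex hull of $g+1$ affinely
independent points, and it is a free simplex by \cite[Corollary 6.6]{EHKM}.\qed

\section{Applications}\label{sec:appl}

In this section we show that Theorem \ref{thm:main} is sharp and then turn to the shape of the
first level.

\subsection{Sharpness}
Every unital self-adjoint subspace of $M_d$ is $\cV_A$ for a traceless, linearly independent tuple
$A$, and then $\cD_A$ is bounded.

\begin{example}
For $p\ge2$ let $\cV_A\subset M_{2p}$ consist of the matrices
\[
 \bigoplus_{i=1}^p\begin{pmatrix}t&w\\w'&s_i\end{pmatrix}.
\]
Here $g=p+2$. Consider a positive semidefinite element of $M_k(\cV_A)$ with entries $T,W,S_i$, and
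put $S=W^*T^\dagger W$, where $T^\dagger$ is the pseudoinverse. The element is the sum of the one
with entries $T,W,S,\dots,S$ and of $p$ elements having the single nonzero entry $S_i-S\succeq0$.
By Lemma \ref{lem:dict}, $\cD_A$ is the matrix convex hull of one irreducible tuple of size $2$ and
$p$ scalar tuples. None can be omitted. The first is needed when $T\ne0$, and the others for
elements with only one nonzero $S_i$. By Theorem \ref{thm:EHKM}, $N=p+1=g-1$.
\end{example}

\begin{example}
Let $\cV_A\subset M_d$ consist of the matrices supported on the diagonal and on the edges of a
chordal graph. Every positive semidefinite element of $M_k(\cV_A)$ is a sum of positive
semidefinite elements supported on maximal cliques \cite{AHMR,PPS}. No maximal clique can be
omitted, since the all-ones matrix on it has rank one. So $N$ is the number of maximal cliques. A
tree gives $N=d-1$.
\end{example}

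\subsection{Polytopes}
Lemma \ref{lem:face} imposes a parity condition on the first level.

\begin{prop}\label{prop:parity}
Suppose $\cD_A^\circ$ is a free spectrahedron. Let $a$ lie in the relative interior of a face $F$
of $\cD_A(1)$, and let $\nu$ be the dimension of the normal cone at $a$. Then $g-\dim F-\nu$ is
even.
\end{prop}

\begin{proof}
Let $Q=\ker L_A(a)$, $\cT=\{v\in\cV_A:v_Q=0\}$ and $\cW=\{v\in\cV_A:v|_Q=0\}$. Lemma
\ref{lem:face}(1), applied to the system $U$ with $\cV(U)=\cV_A$ from Section \ref{sec:proof},
gives $\cT=\cW+\cW^*$. Hence $\dim\cT\equiv\dim(\cW\cap\cW^*)$ modulo $2$. The latter dimension is
$\dim F+1$ by \cite{RG}. The normal cone is identified with the cone of functionals
$\tr(\rho\,\cdot)$ on $\cV_A$, where $\rho\succeq0$ is supported on $Q$. Therefore
$\nu=g+1-\dim\cT$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polytope}]
Let $a$ be a vertex of $\cD_A(1)$ and let
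$Y=\left(\begin{smallmatrix}a&\alpha\\\alpha^*&\beta\end{smallmatrix}\right)\in\cD_A$. If
$\ell\ge0$ defines a facet through $a$, then $\ell(Y)$ is positive semidefinite with zero upper
left entry. So the linear part of $\ell$ annihilates $\alpha$. These linear parts span, whence
$\alpha=0$. Thus every vertex is an absolute extreme point and $N\ge g+1$. Now apply Theorem
\ref{thm:main}.

If $\cD_A(2)=\overline{\cD_A(2)}$, then $\cD_A(1)$ is a polytope by \cite[Corollary 1.3]{EHKM}. The
case $g=1$ is clear. If $g=2$, then by Proposition \ref{prop:parity} each extreme point of
$\cD_A(1)$ has a two dimensional normal cone. The extreme points therefore form a countable
semialgebraic set, which is finite.
\end{proof}

\subsection{Balls}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
At a boundary point of a ball, $\dim F=0$ and $\nu=1$. So $g$ is odd by Proposition
\ref{prop:parity}. For $g=1$ the ball is the first level of a free simplex.

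Let $n=d-1\ge1$ and let $E_{ab}$, $0\le a,b\le n$, be the matrix units of $M_d$. For $1\le a\le n$
put
\[
 A_0=2E_{00}-I,\qquad A_{2a-1}=E_{0a}+E_{a0},\qquad A_{2a}=i(E_{0a}-E_{a0}).
\]
This tuple is irreducible. For $X=(X_0,\dots,X_{2n})$ set $S=\frac12(I-X_0)$, $T=\frac12(I+X_0)$
and $W_a=\frac12(X_{2a-1}+iX_{2a})$. With $W$ the row $(W_1,\dots,W_n)$,
\[
 L_A(X)=2\begin{pmatrix}S&-W\\-W^*&I_n\otimes T\end{pmatrix}.
\]
Thus $X\in\cD_A$ if and only if $T\succeq0$ and there are matrices $V_a$ with
\begin{equation}\label{eq:ball}
 W_a=V_a^*T^{1/2},\qquad \sum_{a=1}^nV_a^*V_a\preceq S .
\end{equation}
For scalars this says $\sum X_j^2\le1$. For $X=A$ we have $T=E_{00}$ and $W_a=E_{a0}$, and
\eqref{eq:ball} holds with $V_a=E_{0a}$. So $A\in\cD_A$.

Conversely, assume \eqref{eq:ball}. Let $V$ be the column with blocks $T^{1/2},V_1,\dots,V_n$. Let
$V'$ be the column with blocks $0,(S-\sum V_a^*V_a)^{1/2},0,\dots,0$. Then $V^*V+V'^*V'=I$ and
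\[
 X=V^*(A\otimes I)V+V'^*(A\otimes I)V' .
\]
Hence $\cD_A=\mco\{A\}$, and $\cD_A^\circ=\cD_A$ by Theorem \ref{thm:EHKM}.
\end{proof}

\end{document}
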